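\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\title{\bf The Resolvent Expansion of a Singular Operator\\ from Cauchy's Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{flushright}
{\it Entre deux v\'erit\'es du domaine r\'eel, le chemin le plus facile\\
et le plus court passe bien souvent par le domaine complexe.\\
(Paul Painlev\'e.)}
\end{flushright}

\section{Introduction}

\subsection{Spectral functions and singular operators}

R.T.\ Seeley \cite{S} located the poles of the $\zeta$-function of an elliptic boundary problem with smooth coefficients. Their possible positions depend only on the order and the dimension. For a Schr\"odinger operator on an interval, this corresponds to an expansion of the trace of $(A+z)^{-1}$ in integer powers of $z^{-1/2}$.

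A singular coefficient produces other exponents. Consider, on $C_0^\infty(0,\infty)$, the operator
\begin{equation}\label{A}
A=-\partial_x^2+\frac{\nu^2-1/4}{x^2}+V(x),\qquad 0<\nu<1 .
\end{equation}
Throughout, $V$ is real, continuous and bounded below on $[0,\infty)$, and it equals a convergent series $\sum_j V_jx^j$ near $x=0$. It may grow arbitrarily fast. The self-adjoint extensions $A^\theta$ are the restrictions of the adjoint $A^\dagger$ to the functions that behave at the origin as
\begin{equation}\label{bc}
C\,(x^{1/2-\nu}+\theta x^{1/2+\nu})+O(x^{3/2})\quad(\theta\in\mathbb R),
\qquad
C\,x^{1/2+\nu}+O(x^{3/2})\quad(\theta=\infty).
\end{equation}
For $\theta\in\mathbb R$ put
\[
T_\theta(z):=\Tr\left\{(A^\theta+z)^{-1}-(A^\infty+z)^{-1}\right\}.
\]
The main theorem of P.\ Pisani's thesis \cite[Teorema V.4.1]{P} states that, as $z\to+\infty$,
\begin{equation}\label{main}
\boxed{\;T_\theta(z)\sim\sum_{n=2}^\infty\alpha_n\,z^{-n/2}
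+\sum_{N,n=1}^\infty\beta_{N,n}\,\theta^N z^{-\nu N-n/2-1/2}\;}
\end{equation}
and that the coefficients are obtained from $\nu$ and the $V_j$ by an explicit recurrence. (The thesis uses the variable $\lambda$, where $z=e^{i\pi}\lambda$. This multiplies each coefficient by a phase.) The meaning of \eqref{main} is that, for every $P$, subtracting the finitely many terms $z^{-p}$ with $p<P$ leaves $O(z^{-P})$.

Our purpose is to give a short proof of this theorem, remainder included. The difficulty lies in the following point. The trace is governed by the solution that decays at infinity. After the rescaling $x=hy$, $h=z^{-1/2}$, the potential becomes $h^2V(hy)$. This is small for fixed $y$, but it need not be small near $y=\infty$, where the decaying solution is selected.

We therefore perturb the \emph{growing} solution, which solves an initial value problem. Its value at a point $s$ is holomorphic in $h$ on a disc of radius comparable to $1/(1+s)$, and it is exponentially large there. The decaying solution is obtained by integrating its inverse square. Cauchy's estimates cost only powers of $1+s$, which the exponential absorbs. So the Taylor series in $h$ can be integrated term by term, and this gives \eqref{main}.

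\subsection{Earlier work}

C.\ Callias and C.H.\ Taubes \cite{CT} suggested in 1980 that singular coefficients could lead to parameter-dependent exponents. E.\ Mooers \cite{M} found such exponents on manifolds with a conical point. H.\ Falomir, P.\ Pisani and A.\ Wipf \cite{FPW} solved the case $V=x^2$ with special functions.

The closest work is the thesis \cite{P} and the article \cite{FP}; see also the review \cite{FP2}. In \cite{P,FP}, Krein's formula is extended to \eqref{A} through a sequence of lemmas. A series for the decaying solution is then built by iterating a Bessel Green function, without an estimate of its remainder. We take from these works the rescaling and the use of Krein's formula.

J.\ Gil, T.\ Krainer and G.\ Mendoza \cite{GKM} proved complete resolvent expansions for general elliptic cone operators on compact manifolds, by means of a parameter-dependent pseudodifferential construction. Their scope is much wider than ours, but an application to \eqref{A} would still require a localization argument. L.\ Hillairet and A.\ Kokotov \cite{HK} treated flat conical surfaces with Krein's formula and a heat parametrix. For the Weyl function of \eqref{A}, A.\ Kostenko and G.\ Teschl \cite{KT} obtained the leading term under much weaker hypotheses on $V$. In the regular case $\nu=1/2$ its expansion to all orders is classical \cite{DL}.

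Our ingredients are also classical. The construction of the decaying solution by reduction of order, and convexity arguments for the growth of solutions, can be found in \cite[Ch.\ XI]{H}. The representation of a Weyl function as the integral of an inverse square is standard for Krein strings \cite{KK}. The step for which we know no earlier source is Lemma \ref{key}, where that integral is expanded by Cauchy's estimates on shrinking discs.

\subsection{Plan of the paper}

Section \ref{s2} proves a growth inequality and describes the extensions. Section \ref{s3} obtains Krein's formula by subtracting two Green functions. Section \ref{s41} proves \eqref{main}. Section \ref{s42} checks that the coefficients obey the recurrence of \cite{P}, which completes the theorem as stated there. Section \ref{s43}, which is not needed for the proof, derives the consequences for the heat-kernel and the $\zeta$-function.

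\section{Self-adjoint extensions}\label{s2}

\subsection{The growing solution}

Define the positivity preserving Volterra operator
\[
(\B w)(x):=\int_0^x s^{2\nu-1}\int_0^s t^{1-2\nu}w(t)\,dt\,ds,
\qquad\text{so that}\qquad
\B^n1=\frac{(x/2)^{2n}}{n!\,(1-\nu)(2-\nu)\cdots(n-\nu)} .
\]
For a continuous complex function $q$, let $f_q:=\sum_{n\ge0}(\B q)^n1$, where $q$ acts by multiplication. On $[0,s]$ the series is dominated by $\sum_n(\max_{[0,s]}|q|)^n\,\B^n1$. It therefore converges uniformly, and it is holomorphic in any parameter on which $q|_{[0,s]}$ depends holomorphically. The sum $f=f_q$ satisfies $f=1+\B(qf)$, so
\begin{equation}\label{f}
(x^{1-2\nu}f')'=x^{1-2\nu}qf,\qquad f=1+O(x^2),\quad f'=O(x)\quad(x\to0).
\end{equation}

\begin{lem}\label{growth}
If $\re q\ge 1/2$ on $[0,s]$, then $f_q$ has no zero in $[0,s]$ and
\[
\left|\frac{f_q(x)}{f_q(s)^2}\right|\le 2e^{-s/4},\qquad 0\le x\le s .
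\]
\end{lem}

\begin{proof}
By \eqref{f}, the function $w=|f_q|^2$ satisfies
\[
(x^{1-2\nu}w')'=2x^{1-2\nu}\left(|f_q'|^2+w\re q\right)\ge x^{1-2\nu}w ,
\]
with $w\to1$ and $x^{1-2\nu}w'\to0$ at the origin. One integration shows that $w$ is nondecreasing, and a second gives $w\ge1+\B w$. Iterating, and using $n!^2\le(2n)!$, we get
\[
w(s)\ge\sum_{n\ge0}(\B^n1)(s)\ge\cosh(s/2).
\]
Hence $|f_q(x)|/|f_q(s)|^2\le w(s)^{-1/2}\le2e^{-s/4}$.
\end{proof}

Under the hypothesis of the lemma, set
\begin{equation}\label{phipsi}
\begin{aligned}
\phi(x)&:=x^{1/2-\nu}f_q(x)=x^{1/2-\nu}\,(1+O(x^2)),\\
\psi(x)&:=2\nu\,\phi(x)\int_0^x\frac{dt}{\phi(t)^2}=x^{1/2+\nu}\,(1+O(x^2)).
\end{aligned}
\end{equation}
By \eqref{f} and reduction of order, both functions solve
\begin{equation}\label{ode}
-\chi''+\frac{\nu^2-1/4}{x^2}\,\chi+q\chi=0 ,
\end{equation}
and their Wronskian is $W[\phi,\psi]=\phi\psi'-\phi'\psi=2\nu$.

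\subsection{Boundary conditions and Green functions}

Take $q=z+V$, with $z$ real and so large that $q\ge1/2$ everywhere. For $\chi\in\D(A^\dagger)$ let $F=(A^\dagger+z)\chi\in L^2$. Write $\chi=a\phi+b\psi$, where $2\nu a=W[\chi,\psi]$ and $2\nu b=W[\phi,\chi]$. Then $2\nu a'=F\psi$ and $2\nu b'=-F\phi$. The Cauchy--Schwarz inequality gives $a=a(0)+O(x^{1+\nu})$ and $b=b(0)+O(x^{1-\nu})$, whence
\[
\chi=a(0)\,x^{1/2-\nu}+b(0)\,x^{1/2+\nu}+O(x^{3/2}).
\]
Thus \eqref{bc} is the usual separated boundary condition $W[\ell_\theta,\chi](0^+)=0$, where
\[
\ell_\theta:=\phi+\theta\psi,\qquad \ell_\infty:=\psi .
\]

We use the following textbook facts.
\begin{itemize}
\item A continuous potential that is bounded below near infinity is in the limit point case there \cite[Appendix to \S X.1]{RS}. The origin is in the limit circle case by \eqref{phipsi}. So $A$ has deficiency indices $(1,1)$, and the separated conditions above define self-adjoint operators \cite[\S9.2]{T}.
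\item A symmetric operator that is bounded below and has finite deficiency indices has only self-adjoint extensions that are bounded below \cite[\S X.3]{RS}. This applies here, since $A\ge\inf V$ by Hardy's inequality.
\item Let $-z$ lie in the resolvent set of $A^\theta$. Let $\ell$ and $u$ be nonzero solutions of \eqref{ode} with $q=z+V$, such that $\ell$ obeys the boundary condition and $u\in L^2$. Then $(A^\theta+z)^{-1}$ has the kernel
\begin{equation}\label{green}
G_\theta(x,x')=\frac{\ell(x_<)\,u(x_>)}{W[u,\ell]},
\end{equation}
where $x_<=\min(x,x')$ and $x_>=\max(x,x')$ \cite[\S9.2]{T}.
\end{itemize}

\section{Krein's formula for the singular operator}\label{s3}

For real $q\ge1/2$ on $[0,\infty)$, define
\begin{equation}\label{v}
v_q(x):=2\nu\int_x^\infty s^{2\nu-1}\,\frac{f_q(x)}{f_q(s)^2}\,ds .
\end{equation}
By Lemma \ref{growth}, the integral converges and decays exponentially in $x$. For $q=z+V$ put $K(z):=v_q(0)>0$. Then
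\begin{equation}\label{u}
u(x):=x^{1/2-\nu}v_q(x)=2\nu\,\phi(x)\int_x^\infty\frac{ds}{\phi(s)^2}=K\phi(x)-\psi(x)
\end{equation}
is a square integrable solution of \eqref{ode}.

\begin{lem}\label{krein}
For $\theta\in\mathbb R$ and all large $z$, the difference of the two resolvents has rank one, and
\[
T_\theta(z)=\frac{\|u\|^2}{2\nu K\,(1+\theta K)} .
\]
\end{lem}

\begin{proof}
Take $-z$ below both spectra. By \eqref{u}, $W[u,\ell_\infty]=2\nu K$ and $W[u,\ell_\theta]=2\nu(1+\theta K)$. The latter is nonzero, because $u$ is not an eigenfunction of $A^\theta$. Now \eqref{green} gives
\[
G_\theta(x,x')-G_\infty(x,x')
=\frac{u(x_>)}{2\nu}\left(\frac{\phi+\theta\psi}{1+\theta K}-\frac{\psi}{K}\right)(x_<)
=\frac{u(x)\,u(x')}{2\nu K\,(1+\theta K)} ,
\]
and we take the trace.
\end{proof}

\section{Asymptotic expansion of the resolvent}\label{s4}

\subsection{The expansion}\label{s41}

Put
\[
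h:=z^{-1/2},\qquad q_h(y):=1+h^2V(hy),\qquad v(y,h):=v_{q_h}(y).
\]
The substitution $x=hy$ in the definitions gives $f_{z+V}(hy)=f_{q_h}(y)$ and $v_{z+V}(hy)=h^{2\nu}v(y,h)$. Hence $K=h^{2\nu}k(h)$ and $\|u\|^2=2\nu h^{2+2\nu}J(h)$, where
\begin{equation}\label{kJ}
k(h):=v(0,h),\qquad J(h):=\frac1{2\nu}\int_0^\infty y^{1-2\nu}\,v(y,h)^2\,dy .
\end{equation}
Lemma \ref{krein} becomes
\begin{equation}\label{exact}
T_\theta(z)=\frac{h^2\,J(h)}{k(h)\,\bigl(1+\theta h^{2\nu}k(h)\bigr)} .
\end{equation}

It remains to expand $v$ in powers of $h$. Fix $\delta>0$ so small that the power series of $V$ converges on a neighbourhood of the disc $|x|\le\delta$, represents $V$ on $[0,\delta]$, and
\begin{equation}\label{delta}
\delta^2|V|\le\tfrac12\quad\text{on that disc},\qquad
\delta^2V\ge-\tfrac12\quad\text{on }[0,\infty).
\end{equation}

\begin{lem}\label{key}
There are constants $C_n$ and continuous functions $v_n$, with $|v_n(y)|\le C_ne^{-y/8}$, such that
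\[
\Bigl|v(y,h)-\sum_{n<M}v_n(y)h^n\Bigr|\le C_M\,h^Me^{-y/8}
\qquad(M\ge0,\ \ y\ge0,\ \ 0<h\le\delta).
\]
The function $v_n$ depends only on $\nu$ and $V_0,\dots,V_{n-2}$.
\end{lem}

\begin{proof}
Fix $0\le y\le s$, and put
\[
r:=\frac{\delta}{1+s},\qquad E:=2e^{-s/4},\qquad
D:=\{h\in\mathbb C:|h|\le r\}\cup[0,\delta].
\]
By \eqref{delta}, $\re q_h\ge1/2$ on $[0,s]$ for every $h\in D$. By Lemma \ref{growth}, the function
\[
g(h):=\frac{f_{q_h}(y)}{f_{q_h}(s)^2}
\]
is holomorphic on the disc $|h|\le r$ and satisfies $|g|\le E$ on all of $D$. Its Taylor coefficients $g_n(y,s)$ are continuous in $(y,s)$, and Cauchy's estimates give $|g_n|\le Er^{-n}$. Consequently
\begin{equation}\label{rem}
\Bigl|g(h)-\sum_{n<M}g_nh^n\Bigr|\le(M+1)\,E\,\Bigl(\frac{|h|}{r}\Bigr)^{M},\qquad h\in D .
\end{equation}
Indeed, if $|h|\ge r$, each of the $M+1$ terms on the left has modulus at most $E(|h|/r)^M$. This covers the circle $|h|=r$. The maximum principle, applied to the remainder divided by $h^M$, then covers the interior of the disc.

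Define
\begin{equation}\label{vn}
v_n(y):=2\nu\int_y^\infty s^{2\nu-1}g_n(y,s)\,ds .
\end{equation}
Integrate \eqref{rem}, and the bound on $g_n$, against $2\nu s^{2\nu-1}ds$ over $s\ge y$. Both claimed inequalities follow, with
\[
C_M=4\nu\,(M+1)\,\delta^{-M}\int_0^\infty s^{2\nu-1}(1+s)^Me^{-s/8}\,ds .
\]
Finally, $g_n$ involves $q_h=1+\sum_jV_jy^jh^{j+2}$ only up to order $h^n$.
\end{proof}

We mark formal power series in $h$ with a hat. Let $\hat v:=\sum_nv_nh^n$, and let $\hat k$ and $\hat J$ be the series obtained by inserting $\hat v$ in \eqref{kJ} and integrating coefficient by coefficient. We can now state the main result.

\begin{thm}\label{thm}
For every $\theta\in\mathbb R$ the expansion \eqref{main} holds. Its coefficients are given by
\begin{equation}\label{coef}
\sum_{n\ge2}\alpha_nh^{n-2}=\hat J/\hat k,\qquad
\sum_{n\ge1}\beta_{N,n}h^{n-1}=(-\hat k)^N\,\hat J/\hat k .
\end{equation}
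Each of them depends only on $\nu$ and finitely many $V_j$.
\end{thm}

\begin{proof}
Since $y^{1-2\nu}e^{-y/4}$ is integrable, Lemma \ref{key} gives $k\sim\hat k$ and $J\sim\hat J$ as $h\to0^+$. The constant term of $\hat k$ is $k_0=2\nu\int_0^\infty s^{2\nu-1}f_{q_0}(s)^{-2}ds>0$, so $1/k\sim1/\hat k$ as well. By \eqref{exact}, for every $L$,
\[
T_\theta(z)=h^2\sum_{N<L}(-\theta h^{2\nu})^N\,J(h)\,k(h)^{N-1}+O(h^{2+2\nu L}).
\]
Insert the expansions of the finitely many functions $Jk^{N-1}$, and put $h=z^{-1/2}$.
\end{proof}

\subsection{Recurrence for the coefficients}\label{s42}

Formulas \eqref{vn} and \eqref{coef} already determine the coefficients. We now check that they agree with the prescription of \cite[\S V.4.1]{P}. That prescription is written with modified Bessel functions, which we have not needed so far.

Let $c:=2^{\nu-1}\Gamma(\nu)$. For $q=1$, equation \eqref{ode} has the solutions \cite[\S9.6]{AS}
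\begin{equation}\label{bessel}
\begin{aligned}
\sqrt y\,K_\nu(y)&=c\,y^{1/2-\nu}+2^{-\nu-1}\Gamma(-\nu)\,y^{1/2+\nu}+O(y^{3/2}),\\
\sqrt y\,I_\nu(y)&=\frac{y^{1/2+\nu}}{2\nu c}+O(y^{3/2}).
\end{aligned}
\end{equation}
Their Wronskian is $1$, and the first spans the square integrable solutions. Define
\[
\hat R=\sum_{n\ge0}R_n(y)h^n:=c\,y^{1/2-\nu}\,\hat v/\hat k,\qquad
\hat H:=k_0/\hat k,\qquad
S_n:=\sum_{j+m=n-2}V_j\,y^jR_m .
\]
In the notation of \cite{P}, $R_{n+2}$ is $\phi_n$.

\begin{cor}\label{rec}
One has $k_0=4^\nu\,\Gamma(1+\nu)/\Gamma(1-\nu)$, $R_0=\sqrt y\,K_\nu(y)$, and
\begin{align}
R_n(y)&=-\int_0^\infty\sqrt{yy'}\,I_\nu(y_<)K_\nu(y_>)\,S_n(y')\,dy'\qquad(n\ge1),\label{r1}\\
\hat H&=1+\frac{2\sin\pi\nu}{\pi}\sum_{n\ge2}h^n\int_0^\infty R_0S_n\,dy,\label{r2}\\
T_\theta(z)&\sim\frac{1}{1+\theta k_0z^{-\nu}\hat H^{-1}}\cdot
\frac{2\sin\pi\nu}{\pi z\hat H}\int_0^\infty\hat R^2\,dy .\label{r3}
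\end{align}
\end{cor}

\begin{proof}
Let $\hat\phi$ and $\hat\psi$ be the Taylor series in $h$ of the solutions \eqref{phipsi} for $q=q_h$. On a bounded $y$-interval these solutions are holomorphic for small $h$, and the estimates in \eqref{phipsi} are uniform in $h$. So \eqref{phipsi} and \eqref{ode} hold coefficient by coefficient.

Writing $\int_y^\infty=\int_0^\infty-\int_0^y$ in \eqref{vn} gives $\hat R=c\,(\hat\phi-\hat\psi/\hat k)$, as in \eqref{u}. Therefore
\begin{equation}\label{Rn}
\Bigl(-\partial_y^2+\frac{\nu^2-1/4}{y^2}+1\Bigr)R_n=-S_n,\qquad
\hat R=c\,y^{1/2-\nu}-\frac{c}{\hat k}\,y^{1/2+\nu}+O(y^{3/2}).
\end{equation}
By Lemma \ref{key}, every $R_n$ and $S_n$ is square integrable. For $n=0$, comparison of \eqref{Rn} with \eqref{bessel} identifies $R_0$ and $k_0$. In particular,
\begin{equation}\label{const}
\frac{k_0}{2\nu c^2}=\frac{2}{\Gamma(\nu)\Gamma(1-\nu)}=\frac{2\sin\pi\nu}{\pi}.
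\end{equation}

For $n\ge1$, $R_n$ has no $y^{1/2-\nu}$ term, so it lies in the domain of the operator $A^\infty$ with $V=0$. That operator is bounded below and homogeneous under dilations, hence nonnegative. Thus \eqref{green} applies with $z=1$ and gives \eqref{r1}.

Letting $y\to0$ in \eqref{r1}, we see that the coefficient of $y^{1/2+\nu}$ in $R_n$ is $-(2\nu c)^{-1}\int_0^\infty R_0S_n\,dy$. Together with \eqref{Rn} and \eqref{const}, this is \eqref{r2}. Finally, $\hat J=\hat k^2(2\nu c^2)^{-1}\int_0^\infty\hat R^2dy$ by definition, so \eqref{coef} and \eqref{const} give \eqref{r3}.
\end{proof}

Theorem \ref{thm} and Corollary \ref{rec} together are the full statement of \cite[Teorema V.4.1]{P}.

\subsection{The heat-kernel and the $\zeta$-function}\label{s43}

Collect equal exponents and write \eqref{main} as $T_\theta(z)\sim\sum_pc_pz^{-p}$. The passage to complex $z$ and to the heat-kernel uses only standard function theory.

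\begin{cor}
The expansion \eqref{main} holds uniformly in every sector $|\arg z|\le\pi-\varepsilon$, and
\[
\Tr\bigl\{e^{-tA^\theta}-e^{-tA^\infty}\bigr\}\sim\sum_p\frac{c_p}{\Gamma(p)}\,t^{p-1}\qquad(t\to0^+).
\]
\end{cor}

\begin{proof}
The difference of the resolvents has its range in $\ker(A^\dagger+z)$, so its rank is at most one. Fix $\omega$ with $\pi-\varepsilon<\omega<\pi$. Both operators are bounded below, so $T_\theta$ is holomorphic and bounded on $\{|z|\ge z_0,\ |\arg z|\le\omega\}$ for some $z_0$. The same holds for $\rho(z):=T_\theta(z)-\sum_{p<P}c_pz^{-p}$, which is $O(z^{-P})$ on the positive axis.

Put $\xi=\log z$, and consider the function
\[
\rho(e^\xi)\exp\bigl(P\xi+iP\xi^2/(2\omega)\bigr)
\]
on the half-strip $\re\xi\ge\log z_0$, $0\le\operatorname{Im}\xi\le\omega$. Its modulus is $|\rho(z)|\,|z|^{P(1-\arg z/\omega)}$. It is bounded on the boundary and grows at most exponentially, so it is bounded by the Phragm\'en--Lindel\"of theorem. Using complex conjugation for $\arg z<0$, we get $\rho(z)=O(|z|^{-P(1-|\arg z|/\omega)})$. Since $P$ is arbitrary, the first claim follows.

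For small $t$, the heat trace equals $\frac1{2\pi i}\int e^{tz}T_\theta(z)\,dz$, taken upwards along the boundary of $\{|z|\ge1/t,\ |\arg z|\le3\pi/4\}$. The corresponding operator integral converges in trace norm, because its integrand has rank at most one. Hankel's formula turns $z^{-p}$ into $t^{p-1}/\Gamma(p)$, and a remainder $O(|z|^{-P})$ contributes $O(t^{P-1})$.
\end{proof}

If both operators have a positive lower bound, the contour can be moved into $\re z<0$, so the heat trace decays exponentially as $t\to\infty$. Its Mellin transform divided by $\Gamma(s)$ is the relative $\zeta$-function. By the corollary, this function is meromorphic, with at most simple poles at $s=1-p$ and residues $c_p\sin(\pi p)/\pi$.

\subsubsection*{Example: $V(x)=x^2$}

Here $q_h=1+h^4y^2$, so $\hat k$ and $\hat J$ are series in $h^4$. Only the powers $z^{-1-\nu N-2n}$, with $N,n\ge0$, occur in \eqref{main}. From the integrals
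\[
\int_0^\infty yK_\nu^2\,dy=\frac{\pi\nu}{2\sin\pi\nu},\qquad
\int_0^\infty y^3K_\nu^2\,dy=\frac{\pi\nu(1-\nu^2)}{3\sin\pi\nu}
\]
and Corollary \ref{rec} we obtain
\[
\alpha_2=\nu,\qquad \beta_{N,1}=\nu(-k_0)^N,\qquad
\hat H=1+\tfrac23\,\nu(1-\nu^2)\,z^{-2}+\cdots
\]
The last series agrees with Stirling's expansion of the closed form given in \cite{P},
\[
H(z)=\Bigl(\frac z4\Bigr)^{-\nu}\,
\frac{\Gamma\bigl(\frac z4+\frac{1+\nu}2\bigr)}{\Gamma\bigl(\frac z4+\frac{1-\nu}2\bigr)} .
\]
The residue of the relative $\zeta$-function at $s=-\nu$ is $4^\nu\theta/\Gamma(-\nu)^2$, also as in \cite{P}.

\section{Conclusions}

Beyond the standard Green function \eqref{green}, the expansion \eqref{main} rests on one differential inequality (Lemma \ref{growth}) and one Taylor estimate (Lemma \ref{key}). Its proof uses no special functions, approximate solutions, cutoffs or weighted resolvent estimates.

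No separate localization step is needed either. In \eqref{rem}, the disc accounts for the points $x=hs$ near the singularity, where $V$ is given by its Taylor series. The real segment accounts for all the other points, where only the lower bound on $V$ is used. The same inequality covers both, and this is why the growth of the potential at infinity plays no role.

\end{document}
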